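# Gaussian averages and the spectra of compact flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miatello and Rossetti proved a summation formula for the heat trace of a natural vector bundle over a compact flat manifold. They deduced that the spectrum determines the lengths of closed geodesics, the spectrum of the covering torus and the order of the holonomy group. We give a short proof of their theorem that uses no eigenfunctions, no Fourier analysis and no conjugacy classes. It rests on the fact that an orthogonal projection carries a Gaussian measure to a Gaussian measure. We also recover, with multiplicities, the dimensions of the fixed spaces of the holonomy elements.

## Introduction

A finite dimensional unitary representation $\tau\neq0$ of $O(n)$ defines a vector bundle with connection over any compact Riemannian $n$-manifold $M$. We write $\operatorname{spec}_\tau(M)$ for the list of eigenvalues of its connection Laplacian, repeated according to multiplicity. The trivial representation $1$ gives the ordinary spectrum $\operatorname{spec}(M)$. If $M$ is flat, the $p$-th exterior representation $\tau_p$ gives the spectrum on $p$-forms.

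For flat manifolds, eigenvalues and closed geodesics are related by exact formulas. Sunada [Su] obtained one for functions from the Selberg trace formula, and showed that isospectral flat manifolds have isospectral covering tori. Günther [Gü] expressed the heat and wave traces in terms of closed geodesics by means of a Poisson formula for space groups. Miatello and Rossetti [MR3, Theorem 4.1] treated every $\tau$. They start from their formula for the multiplicities of the eigenvalues ([MR1], [MR2]) and apply Poisson summation on the fixed sublattices of the dual lattice. Cianci [Ci] later reproved the statement about lengths using the Duistermaat–Guillemin trace formula. In dimension three, the heat trace was computed directly by the method of images by Doyle and Rossetti [DR], who measure cylinders around closed geodesics, and by Isangulov [Is], who integrates case by case.

Our purpose is to prove the whole theorem of Miatello and Rossetti (Theorem 3.1 below) by a more elementary route. As in [DR] and [Is], we begin with the method of images. For each element $\gamma$ of the holonomy group, it asks for the average of the heat kernel of the covering torus over the displacements $\gamma x-x$. These displacements sweep out, uniformly, one fibre of a projection onto a smaller torus. Since Gaussians project to Gaussians, the average is a value of the heat kernel of that smaller torus. Thus there is no integral left to compute. The same description of the displacements gives the lengths of closed geodesics.

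We take for granted only Bieberbach's first theorem and the general facts about the heat equation stated in Section 1. Section 2 describes the displacements and carries out the averaging. Section 3 contains the theorem, its applications to orientability and to holonomy $\mathbb Z_2^r$, and an example.

## §1 Preliminaries

**Flat manifolds** (see [Ch]). A compact connected flat manifold is a quotient $M_\Gamma=\Gamma\backslash\mathbb R^n$, where $\Gamma$ is a Bieberbach group, that is, a discrete cocompact group of isometries acting freely. Following [MR3], we write the elements of $\Gamma$ as $\gamma=BL_b$, where $B\in O(n)$ and $\gamma x=B(x+b)$.

By Bieberbach's theorem, the translations in $\Gamma$ form a lattice $\Lambda$ of rank $n$, stable under every such $B$, and the holonomy group $F=\Lambda\backslash\Gamma$ is finite. The elements of $\Gamma$ with linear part $B$ are the $BL_{b+\lambda}$, $\lambda\in\Lambda$. A sum over $F$ means a sum over coset representatives.

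**Periodic Gaussians.** Let $L$ be a lattice of covolume $\operatorname{vol}(L)$ in a Euclidean space $E$ of dimension $d$, and let $T_L=L\backslash E$. On every torus, $dm$ denotes the Haar measure of total mass one. For $s>0$ put
$$
h^E_s(x)=(4\pi s)^{-d/2}e^{-\|x\|^2/4s},\qquad 
\theta_L(s,x)=\operatorname{vol}(L)\sum_{\lambda\in L}h^E_s(x+\lambda).
$$
The Gaussian $h_s^E$ has integral one, and we omit the superscript when $E=\mathbb R^n$. Tiling $E$ by fundamental domains gives
$$
\int_{T_L}\theta_L(s,x)\,\varphi(x)\,dm(x)=\int_E h^E_s(x)\,\varphi(x)\,dx
\qquad\text{for all }\varphi\in C(T_L). \tag{1.1}
$$
This property characterizes $\theta_L(s,\cdot)$ among continuous functions on $T_L$. Moreover, $\theta_L(s,x)$ is a Riemann sum for $\int_E h^E_1$ over the grid $s^{-1/2}(x+L)$, so
$$
\lim_{s\to\infty}\theta_L(s,x)=1. \tag{1.2}
$$

**The method of images.** Let
$$
Z^\Gamma_\tau(s)=\sum_{\mu\in\operatorname{spec}_\tau(M_\Gamma)}e^{-\mu s},\qquad s>0 .
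$$
We use the following facts, valid for a connection Laplacian on any closed manifold [BGV, Chapter 2]. The heat equation has a unique solution for each smooth initial section. The solution operator has a smooth kernel, and $\sum e^{-\mu s}$ is the integral of the trace of this kernel along the diagonal.

Over $M_\Gamma$, a section is a vector valued function $f$ on $\mathbb R^n$ with $f(\gamma x)=\tau(B)f(x)$, and the Laplacian acts componentwise. Since $h_s$ is radial, $h_s*f$ is again a section. It solves the heat equation with initial value $f$. If $D$ is a fundamental domain for $\Gamma$, then
$$
(h_s*f)(x)=\int_D\sum_{\gamma=BL_b\in\Gamma}h_s(\gamma y-x)\,\tau(B)f(y)\,dy .
$$
Hence $Z_\tau^\Gamma(s)$ is the integral over $M_\Gamma$ of $\sum_\gamma \operatorname{tr}\tau(B)\,h_s(\gamma x-x)$. We lift this integral to the $|F|$-fold cover $T_\Lambda$ and sum over each coset $\Lambda\gamma$. This gives
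$$
Z^\Gamma_\tau(s)=\frac1{|F|}\sum_{\gamma=BL_b\in F}\operatorname{tr}\tau(B)\int_{T_\Lambda}\theta_\Lambda(s,\gamma x-x)\,dm(x). \tag{1.3}
$$
All the series involved converge absolutely and locally uniformly, by the decay of $h_s$.

**Uniqueness of expansions.** The next lemma is the classical argument behind Huber's theorem (see [Bu, §9.2]). It is invoked in [MR3] as well.

**Lemma 1.1.** *Let $\mathcal L\subset[0,\infty)$ have finitely many points in each bounded interval, and let $a_{d,l}\in\mathbb C$ for $0\le d\le N$, $l\in\mathcal L$. If*
$$\sum_{d,l}a_{d,l}\,(4\pi s)^{-d/2}e^{-l^2/4s}$$
*converges absolutely to $0$ for every $s>0$, then every $a_{d,l}$ is zero.*

*Proof.* Otherwise, let $l_0$ be the least $l$ with a nonzero coefficient, and multiply the series by $e^{l_0^2/4s}$. Choose $\delta>0$ with $l^2-l_0^2\ge\delta$ for all $l>l_0$ in $\mathcal L$. By comparison with the series at $s=1$, the terms with $l>l_0$ add up to $O(s^{-N/2}e^{-\delta/4s})$ as $s\to0^+$. So $\sum_d a_{d,l_0}(4\pi s)^{-d/2}$ tends to $0$ as $s\to0^+$. This is impossible for a nonzero polynomial in $s^{-1/2}$. ∎

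Taking $N=0$ and replacing $s$ by $1/(4s)$, we recover the familiar fact that $Z^\Gamma_\tau$ and $\operatorname{spec}_\tau(M_\Gamma)$ determine each other.

## §2 Displacements and closed geodesics

Given $\gamma=BL_b\in\Gamma$, let $V_B=\ker(B-\mathrm{Id})$ and $n_B=\dim V_B$. Let $p_B$ be the orthogonal projection onto $V_B$, and write $y_+=p_B(y)$ and $\Lambda_B=p_B(\Lambda)$. Since $B$ is orthogonal, we have
$$
\operatorname{Im}(B-\mathrm{Id})=V_B^\perp,\qquad\text{and}\qquad \gamma x-x=b+(B-\mathrm{Id})(x+b). \tag{2.1}
$$
Thus the displacements $\gamma x-x$ are exactly the vectors $v$ with $v_+=b_+$.

**Lemma 2.1.**

(i) *$\Lambda_B$ is a lattice in $V_B$. Its dual in $V_B$ is $(\Lambda^*)^B:=\Lambda^*\cap V_B$, where $\Lambda^*$ is the dual of $\Lambda$.*

(ii) *The lengths of the closed geodesics of $M_\Gamma$, iterates included, are the nonzero numbers $\|b_+\|$ with $BL_b\in\Gamma$.*

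*Proof.* (i) If $B$ has order $k$, then $p_B=\frac1k\sum_{j=0}^{k-1}B^j$, since both sides fix $V_B$ pointwise and annihilate $\operatorname{Im}(B-\mathrm{Id})$. So $\Lambda_B\subset\frac1k\Lambda$ is discrete, and it spans $V_B$. The claim about the dual holds because $v\cdot\lambda_+=v\cdot\lambda$ for $v\in V_B$.

(ii) The geodesic $t\mapsto x+tv$ closes up smoothly in $M_\Gamma$ at time $1$ if and only if some $\gamma=BL_b\in\Gamma$ satisfies $\gamma x-x=v$ and $Bv=v$. By (2.1), exactly one displacement of $\gamma$ lies in $V_B$, namely $b_+$. ∎

The following proposition is the main step.

**Proposition 2.2.** *For every $\gamma=BL_b\in\Gamma$ and $s>0$,*
$$
\int_{T_\Lambda}\theta_\Lambda(s,\gamma x-x)\,dm(x)=\theta_{\Lambda_B}(s,b_+).
$$

*Proof.* Write $\theta=\theta_\Lambda(s,\cdot)$ and consider the continuous function
$$
u(y)=\int_{T_\Lambda}\theta\bigl(y+(B-\mathrm{Id})x\bigr)\,dm(x),\qquad y\in\mathbb R^n .
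$$
By (2.1) and a translation of $x$, the integral we want is $u(b)$. The function $u$ is $\Lambda$-periodic. Translating $x$ shows that it is also invariant under $\operatorname{Im}(B-\mathrm{Id})=V_B^\perp$. So $u(y)=u(y_+)$, and $u$ defines a function on $T_{\Lambda_B}$.

Take $\varphi\in C(T_{\Lambda_B})$ and regard it as a function on $\mathbb R^n$ by setting $\varphi(y)=\varphi(y_+)$. Then
$$
\int_{T_{\Lambda_B}}u\varphi\,dm
=\int_{T_\Lambda}u\varphi\,dm
=\int_{T_\Lambda}\theta\varphi\,dm
=\int_{\mathbb R^n}h_s\,\varphi
=\int_{V_B}h_s^{V_B}\varphi .
$$
The four equalities hold for these reasons, in order.

1. The surjective homomorphism $T_\Lambda\to T_{\Lambda_B}$ induced by $p_B$ carries Haar measure to Haar measure.
2. For fixed $x$, the translation $y\mapsto y-(B-\mathrm{Id})x$ preserves both $dm$ and $\varphi$. Now apply Fubini's theorem.
3. This is (1.1).
4. We have $h_s(y)=h_s^{V_B}(y_+)\,h_s^{V_B^\perp}(y-y_+)$, and the second factor has integral one over $V_B^\perp$.

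Thus $u$ has the property (1.1) that characterizes $\theta_{\Lambda_B}(s,\cdot)$. Hence $u(b)=u(b_+)=\theta_{\Lambda_B}(s,b_+)$. ∎

## §3 The summation formula and its consequences

**Theorem 3.1** (Miatello–Rossetti). *Let $\Gamma$ be a Bieberbach group and let $\tau\ne0$ be a finite dimensional representation of $O(n)$.*

(i) *For every $s>0$,*
$$
Z^\Gamma_\tau(s)=\frac1{|F|}\sum_{BL_b\in F}\frac{\operatorname{tr}\tau(B)}{\operatorname{vol}\bigl((\Lambda^*)^B\bigr)}\,(4\pi s)^{-n_B/2}\sum_{\lambda_+\in p_B(\Lambda)}e^{-\|\lambda_++b_+\|^2/4s}.
$$

(ii) *From $\operatorname{spec}(M_\Gamma)$ one can recover the set of lengths of closed geodesics and the numbers $n_B$. More precisely, one recovers, for each $d$, how many elements of $F$ have $n_B=d$.*

(iii) *From $\operatorname{spec}_\tau(M_\Gamma)$ one can recover $|F|$ and $\operatorname{spec}(T_\Lambda)$. This applies in particular to the spectrum on $p$-forms, for any $0\le p\le n$.*

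*Proof.* (i) By (1.3) and Proposition 2.2,
$$
Z^\Gamma_\tau(s)=\frac1{|F|}\sum_{BL_b\in F}\operatorname{tr}\tau(B)\;\theta_{\Lambda_B}(s,b_+). \tag{3.1}
$$
Dual lattices have reciprocal covolumes, so by Lemma 2.1(i) this is the stated formula.

For the other two parts, we collect terms in (3.1) and write $Z^\Gamma_\tau(s)=\sum_{d,l}a_{d,l}(4\pi s)^{-d/2}e^{-l^2/4s}$, where
$$
a_{d,l}=\frac1{|F|}\sum_{BL_b\in F,\ n_B=d}\operatorname{tr}\tau(B)\,\operatorname{vol}(\Lambda_B)\;\#\{v\in b_++\Lambda_B:\|v\|=l\}.
$$
Lemma 1.1, applied to the difference of two such expansions, shows that $\operatorname{spec}_\tau(M_\Gamma)$ determines every $a_{d,l}$. It therefore determines each partial sum
$$
Z_{\tau,d}(s):=\frac1{|F|}\sum_{BL_b\in F,\ n_B=d}\operatorname{tr}\tau(B)\;\theta_{\Lambda_B}(s,b_+). \tag{3.2}
$$

(iii) Only the identity of $F$ has $n_B=n$, so
$$Z_{\tau,n}(s)=\frac{\dim\tau}{|F|}\,\theta_\Lambda(s,0).$$
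In particular, $n$ is the largest $d$ with $Z_{\tau,d}\ne0$, so it need not be known in advance. By (1.2), the limit as $s\to\infty$ is $\dim\tau/|F|$. This gives $|F|$, and then $\theta_\Lambda(s,0)$. By (3.1) applied to the group $\Lambda$, we have $\theta_\Lambda(s,0)=Z^\Lambda_1(s)$, which determines $\operatorname{spec}(T_\Lambda)$.

(ii) For $\tau=1$, all terms in $a_{d,l}$ are nonnegative. By Lemma 2.1(ii), a number $l>0$ is therefore the length of a closed geodesic if and only if $a_{d,l}>0$ for some $d$. Finally, (1.2) gives
$$
\#\{BL_b\in F:n_B=d\}=|F|\,\lim_{s\to\infty}Z_{1,d}(s),
$$
and $|F|$ is known by (iii). ∎

**Remark 3.2.** (a) The proof in [MR3] goes through the eigenvalues. It needs the Fourier basis of the torus, the trace of $F$ on each eigenspace ([MR1], [MR2]), the Fourier transform of a modulated Gaussian, and Poisson summation on each lattice $(\Lambda^*)^B$. Poisson summation is used again for (iii). Here these steps are replaced by (1.3) and Proposition 2.2, and no eigenvalue is ever computed, even for the torus. The dual lattice serves only to put (3.1) in the notation of [MR3]. The count with multiplicities in (ii) is not stated there.

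(b) Selberg's method also starts from a sum over images. It sorts $\Gamma$ into conjugacy classes and attaches to each class the covolume of a centralizer and an orbital integral. Proposition 2.2 handles a whole coset of $\Lambda$ at once, so these quantities never arise. The behaviour of Gaussian and Haar measures under projections is of course classical. What we add is its use, through (2.1), to evaluate (1.3).

The applications in [MR3, §4] follow quickly. The first is [MR3, Corollary 4.3], with the same deduction.

**Corollary 3.3.** *The spectrum of a compact flat manifold determines whether it is orientable.*

*Proof.* The nonreal eigenvalues of $B$ occur in conjugate pairs, so $\det B=(-1)^{n-n_B}$. The manifold is orientable exactly when all these determinants equal $1$. Now apply Theorem 3.1(ii). ∎

The group $\Gamma$ is of *diagonal type* if, in suitable orthonormal coordinates, $\Lambda=\mathbb Z^n$ and every $B$ is diagonal. In that case $\gamma^2=L_{2b_+}$, so $b_+\in\frac12\mathbb Z^n$. Let $c_{d,t}(\Gamma)$ be the number of elements of $F$ for which $n_B=d$ and exactly $t$ coordinates of $b_+$ are not integers. The Krawtchouk number $K^n_p(n-d)$ is the coefficient of $z^p$ in $(1+z)^d(1-z)^{n-d}$. Part (ii) below is the criterion of [MR3, Theorem 4.5].

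**Corollary 3.4.** *Let $\Gamma$ and $\Gamma'$ be $n$-dimensional Bieberbach groups, both with holonomy group $\mathbb Z_2^r$.*

(i) *If $M_\Gamma$ and $M_{\Gamma'}$ have the same spectrum, then they have the same $\tau$-spectrum for every $\tau$.*

(ii) *If both groups are of diagonal type, then the manifolds are isospectral on $p$-forms if and only if*
$$K_p^n(n-d)\bigl(c_{d,t}(\Gamma)-c_{d,t}(\Gamma')\bigr)=0\qquad\text{for all }d,t.$$

*Proof.* Since $B^2=\mathrm{Id}$, the conjugacy class of $B$ in $O(n)$ depends only on $n_B$. So $\operatorname{tr}\tau(B)=\chi_\tau(n_B)$ for a function $\chi_\tau$ that does not depend on the group, and $Z_{\tau,d}=\chi_\tau(d)Z_{1,d}$. The spectrum determines each $Z_{1,d}$, which proves (i).

For (ii), we have $\chi_{\tau_p}(d)=K^n_p(n-d)$. With $w_t=\frac12(e_1+\dots+e_t)$, formula (3.2) becomes
$$
Z_{\tau_p,d}(s)=2^{-r}K_p^n(n-d)\sum_{t=0}^d c_{d,t}(\Gamma)\,\theta_{\mathbb Z^d}(s,w_t).
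$$
The shortest vectors of $w_t+\mathbb Z^d$ have length $\sqrt t/2$. By Lemma 1.1, the functions $\theta_{\mathbb Z^d}(\cdot,w_t)$, $0\le t\le d$, are therefore linearly independent. Since the $p$-spectrum and the family $(Z_{\tau_p,d})_d$ determine each other, (ii) follows. ∎

**Example 3.5.** The manifolds Tetra and Didi of [DR] both have $\Lambda=\mathbb Z\times\mathbb Z\times2\mathbb Z$. Tetra has holonomy $\mathbb Z_4$, generated by $(x,y,z)\mapsto(-y,x,z+\frac12)$. Didi has holonomy $\mathbb Z_2^2$. Its nontrivial elements are represented by half-turn screw motions in the three coordinate directions, which advance by $\frac12$, $\frac12$ and $1$. Omitting the variable $s$, we read off from (3.1) that
$$
\begin{aligned}
4Z_1^{\rm Tetra}&=\theta_\Lambda(0)+\theta_{2\mathbb Z}(\tfrac12)+\theta_{2\mathbb Z}(\tfrac32)+\theta_{2\mathbb Z}(1),\\
4Z_1^{\rm Didi}&=\theta_\Lambda(0)+2\,\theta_{\mathbb Z}(\tfrac12)+\theta_{2\mathbb Z}(1).
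\end{aligned}
$$
These agree because $\frac12+\mathbb Z$ is the disjoint union of $\frac12+2\mathbb Z$ and $\frac32+2\mathbb Z$. This recovers the isospectrality proved in [DR]. The first Betti numbers are $1$ and $0$, so the spectra on $1$-forms differ. Thus the spectrum determines the order of $F$ but not its isomorphism class, and the holonomy hypothesis in Corollary 3.4(i) is needed for both groups.
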